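\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\II}{\mathbb I}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\ID}{\mathbb D}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title{Metrizable spaces have supercompact compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
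Strok and Szyma\'nski proved in 1975 that compact metrizable spaces are supercompact. We extend their theorem to all metrizable spaces: every metrizable space $X$ is a dense subspace of a supercompact Hausdorff space $Y$. The space $Y$ can be chosen uniform Eberlein and of the same weight and covering dimension as $X$. We also prove that every metrizable space has a binary $\sigma$-discrete base. This solves a problem of Banakh, Koszto\l owicz and Turek and removes compactness from van Douwen's theorem on special bases. Both results are derived from an embedding of $X$ into a Tychonoff cube such that all finite-dimensional projections of $X$ are finite unions of boxes.
\end{abstract}
\maketitle

\section{Introduction}

By the one-dimensional case of Helly's theorem, finitely many pairwise intersecting intervals of the real line have a common point. Arguing in each coordinate separately, one gets the same property for {\em boxes}, that is, for products of nonempty closed (possibly degenerate) subintervals of $\II=[0,1]$.

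De Groot \cite{dG} turned this property into a definition. A space is {\em supercompact} if it has a subbase for closed sets in which every family of pairwise intersecting members has a common point. Such spaces are compact, and products of supercompact spaces are supercompact. Compact groups are supercompact by a theorem of Mills (see \cite{KT}), whereas $\beta\w$ is not \cite{Bell78}. The basic positive result of the theory is the theorem of Strok and Szyma\'nski \cite{SS} that all compact metrizable spaces are supercompact. Other proofs of it were found by Mills \cite{Mills}, van Douwen \cite{vD} and D\c ebski \cite{Deb}. The standard reference on the subject is \cite{vM}.

We shall use the following terminology. A family $\N$ of subsets of a space $X$ is
\begin{itemize}
\item {\em linked} if any two of its members (distinct or not) have a common point;
\item {\em binary} if each nonempty finite linked subfamily of $\N$ has nonempty intersection;
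\item a {\em closed $k$-network} if its members are closed and every compact subset of an open set $O\subset X$ is covered by finitely many members of $\N$ that are contained in $O$.
\end{itemize}
A compact Hausdorff space is supercompact exactly when it has a binary closed $k$-network, see \cite[Theorem 2.2]{BKT1}.

What remains of the Strok--Szyma\'nski theorem if the metrizable space is not compact? Banakh, Koszto\l owicz and Turek \cite{BKT2} gave one answer. They call a space {\em super} if it has a binary closed $k$-network, and they show that all metrizable spaces, and even all collectionwise normal $\aleph$-spaces, are super. One can ask for more, namely for a supercompact Hausdorff compactification. Separable metrizable spaces have such compactifications, because they have metrizable ones. On the other hand, van Mill \cite{vM77} gave an example of a countable space which has none. For a non-separable metrizable space the Strok--Szyma\'nski theorem does not help, as no compactification is metrizable. Neither does embedding the space into a supercompact one and taking the closure: already the product of $\II$ and the one-point compactification of a large discrete space contains closed subspaces that are not supercompact \cite{BKT1}. As far as we know, the non-separable case has remained open. Our main result settles it.

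\begin{theorem}\label{t:main}
Every metrizable space $X$ has a supercompact Hausdorff compactification $Y$. Moreover, $Y$ can be chosen so that it is uniform Eberlein, $w(Y)=w(X)$ and $\dim Y=\dim X$.
\end{theorem}

Here $w$ is the weight, $\dim$ is the covering dimension, and a compact space is {\em uniform Eberlein} if it embeds into a Hilbert space with the weak topology. The new point of Theorem~\ref{t:main} is supercompactness. Eberlein compactifications of metrizable spaces were constructed by Arhangel'skii, and uniform Eberlein ones by Banakh and Leiderman, who also remarked that the dimension can be preserved; see \cite{BL}. For compact $X$ our argument is a new proof of the Strok--Szyma\'nski theorem.

Since supercompactness is productive, Theorem~\ref{t:main} yields

\begin{corollary}
Every dense subspace of a product of metrizable spaces has a supercompact Hausdorff compactification.
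\end{corollary}

It is asked in \cite[Problem 1]{BKT2} whether every metrizable space has a binary $\sigma$-discrete base of open sets. For compact metrizable spaces, van Douwen \cite{vD} constructed a binary base which generates a ring of regular open sets. The next theorem answers the question and extends van Douwen's result to all metrizable spaces.

\begin{theorem}\label{t:base}
Every metrizable space has a binary $\sigma$-discrete base $\B$ such that
\begin{enumerate}
\item $\overline{B_1\cap\dots\cap B_k}=\overline{B_1}\cap\dots\cap\overline{B_k}$ for any $B_1,\dots,B_k\in\B$;
\item all finite unions of finite intersections of members of $\B$ are regular open.
\end{enumerate}
\end{theorem}

By (1), the closures of the members of $\B$ form a binary $\sigma$-discrete closed $k$-network. So Theorem~\ref{t:base} contains the result of \cite{BKT2} on metrizable spaces. In contrast to superness, Theorem~\ref{t:main} does not extend to $\aleph$-spaces, and it fails for Moore spaces as well. The following examples are easy consequences of theorems of Yang \cite{Yang} and Bell \cite{Bell84}.

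\begin{proposition}\label{p:ex}
Among the Tychonoff spaces with no supercompact Hausdorff compactification there are
\begin{enumerate}
\item a countable space all of whose compact subsets are finite (it is a super $\aleph_0$-space);
\item a separable locally compact Moore space.
\end{enumerate}
\end{proposition}

Theorems~\ref{t:main} and \ref{t:base} both come from one embedding.

\begin{theorem}\label{t:cube}
Every metrizable space $X$ embeds into a Tychonoff cube $\II^V$ so that for each finite set $F\subset V$ the projection of $X$ to $\II^F$ is a finite union of boxes of dimension at most $\dim X$.
\end{theorem}

To see why this is relevant, suppose that $X$ is compact and $V=\IN$. Consider the boxes contained in the projections of $X$ to the cubes $\II^n$, $n\in\IN$. Their preimages in $X$ form a closed $k$-network, and this $k$-network is binary. Indeed, finitely many pairwise intersecting boxes have a common point. This point belongs to the box with the largest number of coordinates, and so it lifts to $X$. For uncountable $V$ the finite sets of coordinates cannot be chosen nested, and the argument breaks down. We repair it by ordering the coordinates so that each of them interacts with only finitely many earlier ones, and by adding a second kind of boxes, which take care of the finitely supported points of the closure of $X$.

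Section~\ref{s:cells} contains a cubical version of the classical technique of essential and irreducible maps onto polyhedra, which goes back to Alexandroff and Freudenthal \cite{Fr} (see \cite[\S1.10 and \S1.13]{End}). Polyhedral methods were applied to supercompactness in \cite{Deb} and \cite{BKT2}, where the binary families come from barycentric stars; the latter paper also uses a sweeping out procedure. Theorem~\ref{t:cube} is proved, in a more precise form, in Section~\ref{s:real}, and the binary family of boxes is constructed in Section~\ref{s:key}. Sections~\ref{s:main}, \ref{s:base} and \ref{s:ex} contain the proofs of Theorem~\ref{t:main}, Theorem~\ref{t:base} and Proposition~\ref{p:ex}, respectively. The standard facts of general topology and dimension theory used below can be found in \cite{Eng} and \cite{End}.

Our construction leaves two questions open. The second one is suggested by the first countable compactifications of \cite{BL}.

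\begin{problem}
Does every metrizable space have a Hausdorff compactification with a binary base of open sets?
\end{problem}

\begin{problem}
Does every metrizable space of cardinality at most $\mathfrak c$ have a first countable supercompact Hausdorff compactification?
\end{problem}

\section{Cubical cells and essential maps}\label{s:cells}

In this section $X$ is a metrizable space, $A$ is a set and $n\in\IN=\{1,2,\dots\}$. The {\em support} of a point $y\in\II^A$ is the set $\supp(y)=\{v\in A:y(v)>0\}$.

An {\em $n$-interval} is a subset of $\II$ of the form $\{j4^{-n}\}$ or $[j4^{-n},(j+1)4^{-n}]$, where $j$ is an integer. (The choice of the base $4$ matters only in Section~\ref{s:base}.) An {\em $n$-cell} in $\II^A$ is a product $C=\prod_{v\in A}C_v$ of $n$-intervals for which the set $\supp(C)=\{v\in A:C_v\ne\{0\}\}$ is finite. Thus $n$ indicates the size of the cell, while its dimension $\dim C$ is the number of nondegenerate factors. The {\em faces} of $C$ are the $n$-cells contained in $C$. By $\partial C$ we denote the union of the proper faces of $C$, and we put $C^\circ=C\setminus\partial C$. If $C^\circ$ meets an $n$-cell $D$, then $C$ is a face of $D$.

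Each point $y\in\II^A$ with finite support lies in a smallest $n$-cell $\la y\ra_n$, which is the only $n$-cell $C$ with $y\in C^\circ$. This cell is the product of the smallest $n$-intervals containing the coordinates of $y$. Note that $\la y\ra_m\subset\la y\ra_n$ for $m\ge n$.

We call a continuous map $g:X\to\II^A$ {\em tame} if the numbers $|\supp(g(x))|$, $x\in X$, have a finite upper bound and each point of $X$ has a neighborhood $O$ such that $\bigcup_{x\in O}\supp(g(x))$ is finite. For a tame map $g$ we introduce three notions.
\begin{itemize}
\item An {\em $n$-modification} of $g$ is a continuous map $h:X\to\II^A$ such that $h(x)\in\la g(x)\ra_n$ for all $x\in X$.
\item $\K_n(g)$ is the family of all faces of the cells $\la g(x)\ra_n$, $x\in X$.
\item An $n$-cell $C$ is {\em essential} for $g$ if the restriction $g\rest g^{-1}(\partial C)$ has no continuous extension $g^{-1}(C)\to\partial C$.
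\end{itemize}
A zero-dimensional cell $C$ has $\partial C=\emptyset$, so it is essential for $g$ if and only if $g^{-1}(C)\neq\emptyset$.

An $n$-modification $h$ of $g$ is tame, satisfies $\K_n(h)\subset\K_n(g)$, and has $h(x)(v)=g(x)(v)$ whenever $g(x)(v)\in\{0,1\}$. Every $m$-modification of $h$ with $m\ge n$ is an $n$-modification of $g$.

The dimensions of the cells of $\K_n(g)$ are bounded, so each of these cells is a face of a maximal one. For a maximal cell $C\in\K_n(g)$ the set $g^{-1}(C^\circ)$ is nonempty. It is also open, and the sets of this form constitute a locally finite family. Indeed, near any point the map $g$ takes values in finitely many cells of $\K_n(g)$, and no cell of $\K_n(g)$ other than $C$ meets $C^\circ$.

\begin{lemma}\label{l:sweep}
Every tame map $g:X\to\II^A$ has an $n$-modification $h$ such that all maximal cells of $\K_n(h)$ are essential for $h$.
\end{lemma}

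\begin{proof}
Let $d\in\w$ be a bound for the dimensions of the cells of $\K_n(g)$. We construct $n$-modifications $h_d,h_{d-1},\dots,h_0$ of $g$ satisfying
\begin{itemize}
\item[$(*_k)$] every maximal cell of $\K_n(h_k)$ of dimension greater than $k$ is essential for $h_k$.
\end{itemize}
The map $h=h_0$ will be as required, since zero-dimensional maximal cells are always essential.

Put $h_d=g$, and suppose that $h_k$ has been constructed for some $k\ge1$. Let $\R$ be the family of $k$-dimensional maximal cells of $\K_n(h_k)$ that are not essential for $h_k$. For $C\in\R$ choose a continuous map $e_C:h_k^{-1}(C)\to\partial C$ which agrees with $h_k$ on $h_k^{-1}(\partial C)$. Define
$$h_{k-1}(x)=\begin{cases}e_C(x)&\mbox{if $h_k(x)\in C^\circ$ for some $C\in\R$},\\ h_k(x)&\mbox{otherwise}.\end{cases}$$
This map equals $e_C$ on the closed set $h_k^{-1}(C)$ for every $C\in\R$, and it equals $h_k$ on the closed set $X\setminus\bigcup_{C\in\R}h_k^{-1}(C^\circ)$. As the family $(h_k^{-1}(C^\circ))_{C\in\R}$ is locally finite, each point has a neighborhood covered by finitely many of these closed sets. Hence $h_{k-1}$ is continuous, and it is an $n$-modification of $h_k$.

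To check $(*_{k-1})$, take a maximal cell $D$ of $\K_n(h_{k-1})$ with $\dim D\ge k$. It is a face of a maximal cell $D'$ of $\K_n(h_k)$. We have $D'\notin\R$, for otherwise $D=D'$ and $h_{k-1}$ would take no values in $D^\circ$. So $D'$ misses $C^\circ$ for all $C\in\R$, and $h_{k-1}=h_k$ on $h_k^{-1}(D')$. It follows that $D'\in\K_n(h_{k-1})$, and thus $D=D'$. The cell $D$ is essential for $h_k$: this is $(*_k)$ if $\dim D>k$, and it follows from $D\notin\R$ if $\dim D=k$. Since $h_{k-1}=h_k$ on $h_k^{-1}(D)$, a map witnessing that $D$ is not essential for $h_{k-1}$ would restrict to such a map for $h_k$. Therefore $D$ is essential for $h_{k-1}$.
\end{proof}

\begin{lemma}\label{l:ess}
Let an $n$-cell $C$ be essential for a tame map $h:X\to\II^A$.
\begin{enumerate}
\item If $h'$ is an $n$-modification of $h$, then $C$ is essential for $h'$ and $C\subset h'(X)$.
\item If $h$ extends to a continuous map $\bar h:Z\to\II^A$ on a normal space $Z\supset X$, then $\dim C\le\dim Z$.
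\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are obvious if $C$ is a singleton. So let $k=\dim C\ge1$. Then the pair $(C,\partial C)$ is homeomorphic to the pair consisting of the Euclidean $k$-ball and its boundary sphere.

(1) Put $P=h^{-1}(C)$ and $R=h^{-1}(\partial C)$. Then $h'(P)\subset C$. For $x\in R$ the segment joining $h(x)$ and $h'(x)$ lies in $\la h(x)\ra_n\subset\partial C$. So $h\rest R$ and $h'\rest R$ are homotopic as maps into the sphere $\partial C$. By Borsuk's homotopy extension theorem, of two homotopic maps from a closed subset of a metrizable space to a sphere, either both extend over the space or neither does. Hence $h'\rest R$ has no continuous extension $P\to\partial C$. In particular, $C$ is essential for $h'$.

Suppose that some point $p\in C$ is not in $h'(X)$. View $C$ as the Euclidean ball, and for $z\in C\setminus\{p\}$ let $\rho(z)$ be the point at which the ray from $p$ through $z$ leaves the ball. The map $\rho:C\setminus\{p\}\to\partial C$ is continuous and fixes each point of $\partial C\setminus\{p\}$; this is true also when $p\in\partial C$. Then $\rho\circ h'\rest P$ extends $h'\rest R$, which is impossible.

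(2) Suppose that $\dim Z<k$. By Alexandroff's theorem, every continuous map from a closed subset of $Z$ to the $(k-1)$-sphere extends over $Z$. Extending $\bar h\rest\bar h^{-1}(\partial C)$ to a map $Z\to\partial C$ and restricting the result to $h^{-1}(C)$, we see that $C$ is not essential for $h$, a contradiction.
\end{proof}

\section{Cubical realizations of metrizable spaces}\label{s:real}

From here to the end of Section~\ref{s:base}, $X$ is a fixed nonempty metrizable space. We first choose the coordinates. The functions $\gamma_\sigma$ in the next proof are the usual device for passing to the barycentric subdivision of a nerve.

\begin{lemma}\label{l:cover}
There are a well-ordered set $V$, a partition of $V$ into consecutive intervals $V_1<V_2<\cdots$, nonempty open sets $U_v\subset X$ and continuous functions $\varphi_v:X\to\II$ vanishing outside $U_v$, $v\in V$, such that
\begin{itemize}
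\item[(a)] for every $n$ the indexed family $(U_v)_{v\in V_n}$ splits into finitely many discrete families;
\item[(b)] for every $n$ and $x\in X$ there is $v\in V_n$ with $\varphi_v(x)=1$;
\item[(c)] for every $v\in V$ the set $\{u\in V:u<v,\ U_u\cap U_v\ne\emptyset\}$ is finite;
\item[(d)] for every $x\in X$ and every neighborhood $O$ of $x$ there is $n$ such that $U_v\subset O$ whenever $v\in V_n$ and $x\in U_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a compatible metric $\varrho$ on $X$, with the convention $\varrho(x,\emptyset)=\infty$. By Bing's theorem, $X$ has a base $\bigcup_{k\in\IN}\B_k$ in which each family $\B_k$ is discrete. For $k,j\in\IN$ the set
$$H_{k,j}=\bigcup_{B\in\B_k}\{x\in X:\varrho(x,X\setminus B)\ge1/j\}$$
is closed, so $\B_k\cup\{X\setminus H_{k,j}\}$ is a locally finite open cover in which each point belongs to at most two members. Enumerate these covers as $(\A_n)_{n\in\IN}$. For every neighborhood $O$ of a point $x$ there is $n$ such that just one member of $\A_n$ contains $x$, and this member lies in $O$. Thus (d) will hold if $(U_v)_{v\in V_n}$ refines $\A_n$ for all $n$.

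Suppose that $V_1,\dots,V_{n-1}$ and the corresponding sets $U_u$ have been constructed. The closures of these sets split into finitely many discrete families. By collectionwise normality, each such family $\mathcal D$ can be enlarged to a discrete family of open sets. Adding the set $X\setminus\bigcup\mathcal D$, we get a locally finite open cover in which each point belongs to at most two members and each member meets at most one set of $\mathcal D$. Choose one member from each of these finitely many covers and one member from $\A_n$, and intersect them. Let $\W$ be the family of all nonempty sets so obtained. Then $\W$ is a locally finite open cover refining $\A_n$, each member of $\W$ meets only finitely many of the sets $U_u$ constructed so far, and there is $p\in\IN$ such that each point belongs to at most $p$ members of $\W$.

For $W\in\W$ put $h_W(x)=\min\{1,\varrho(x,X\setminus W)\}$ and $g_W=h_W/\max_{W'\in\W}h_{W'}$. For a nonempty finite set $\sigma\subset\W$ put
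$$\gamma_\sigma=\min_{W\in\sigma}g_W-\max_{W\in\W\setminus\sigma}g_W,\qquad U_\sigma=\{x\in X:\gamma_\sigma(x)>\tfrac1{2p}\},\qquad \varphi_\sigma=\max\{0,\min\{1,2p\gamma_\sigma-1\}\},$$
where the maximum of the empty family is $0$. These functions are continuous because $\W$ is locally finite. Let $V_n$ be a copy, disjoint from $V_1\cup\dots\cup V_{n-1}$, of the set of those $\sigma$ for which $U_\sigma\ne\emptyset$. Since $U_\sigma\subset\bigcap\sigma$, the family $(U_\sigma)_{\sigma\in V_n}$ is locally finite and refines $\W$, and $|\sigma|\le p$ for all $\sigma\in V_n$.

If $\gamma_\sigma(x)>0$ and $\gamma_\tau(x)>0$, then $\sigma\subset\tau$ or $\tau\subset\sigma$. Indeed, sets $W\in\sigma\setminus\tau$ and $W'\in\tau\setminus\sigma$ would give $g_W(x)>g_{W'}(x)>g_W(x)$. So the closures of $U_\sigma$ and $U_\tau$ can meet only if $\sigma$ and $\tau$ are comparable. Hence the sets $U_\sigma$ with a given value of $|\sigma|$ form a discrete family, which proves (a). Well-order $V_n$ so that $\sigma<\tau$ whenever $|\sigma|<|\tau|$. If $\sigma<\tau$ and $U_\sigma\cap U_\tau\neq\emptyset$, then $\sigma\subset\tau$. Together with the choice of $\W$, this proves (c).

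Finally, given $x\in X$, list the members of $\W$ containing $x$ as $W_1,\dots,W_m$ so that the numbers $t_i=g_{W_i}(x)$ satisfy $1=t_1\ge\dots\ge t_m>t_{m+1}:=0$. As $m\le p$, there is $i\le m$ with $t_i-t_{i+1}\ge1/p$. Then $\varphi_\sigma(x)=1$ for $\sigma=\{W_1,\dots,W_i\}$, which proves (b).
\end{proof}

Fix the objects provided by Lemma~\ref{l:cover}. Write $V_{\le n}=V_1\cup\dots\cup V_n$ and $V_{<n}=V_{\le n}\setminus V_n$. For $F\subset V$ we denote by $\pr_F$ the restriction of functions to $F$, and we abbreviate $\pr_{V_{\le n}}$ to $\pi_n$.

\begin{proposition}\label{p:real}
There is a topological embedding $f:X\to\II^V$ such that
\begin{enumerate}
\item $f(x)(v)=0$ whenever $x\notin U_v$;
\item for every $x\in X$ and $n\in\IN$ there is $v\in V_n$ with $f(x)(v)=1$;
\item for every $n\in\IN$ the map $\pi_n\circ f$ is tame, and its image is a union of $n$-cells that are essential for $\pi_n\circ f$.
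\end{enumerate}
\end{proposition}

\begin{proof}
We define tame maps $g_n,f_n:X\to\II^{V_{\le n}}$ by induction. The coordinates of $g_n$ indexed by $V_{<n}$ are those of $f_{n-1}$ (there are none if $n=1$), and the coordinate indexed by $v\in V_n$ is $\varphi_v$. The map $g_n$ is tame by (a). Using Lemma~\ref{l:sweep}, choose an $n$-modification $f_n$ of $g_n$ such that all maximal cells of $\K_n(f_n)$ are essential for $f_n$.

For $m>1$ the map $\pi_{m-1}\circ f_m$ is an $m$-modification of $f_{m-1}$. This has two consequences. First, $|f_m(x)(v)-f_{m-1}(x)(v)|\le4^{-m}$ for all $x\in X$ and $v\in V_{<m}$, so the formula $f(x)(v)=\lim_{m\to\infty}f_m(x)(v)$ defines a continuous map $f:X\to\II^V$. Second, by induction on $m$, the map $\pi_n\circ f_m$ is an $n$-modification of $f_n$ for all $m\ge n$. Cells are closed, so $\pi_n\circ f$ is also an $n$-modification of $f_n$, and hence of $g_n$.

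In particular, $\pi_n\circ f$ is tame, and $f(x)(v)=\varphi_v(x)$ whenever $\varphi_v(x)\in\{0,1\}$. This gives (1) and (2). By (b) and (d), for every neighborhood $O$ of a point $x$ there is $v\in V$ such that $f(x)(v)=1$ and $f(z)(v)=0$ for all $z\in X\setminus O$. So $f$ is an embedding.

The image of $\pi_n\circ f$ is covered by the maximal cells of $\K_n(f_n)$. By Lemma~\ref{l:ess}(1), each of these cells is essential for $\pi_n\circ f$ and is contained in the image of this map. This proves (3).
\end{proof}

We now identify $X$ with $f(X)$ and let $Y$ be the closure of $X$ in $\II^V$. Let $d\in\w\cup\{\infty\}$ be the supremum of the dimensions of the $n$-cells that are essential for $\pi_n\rest X$, taken over all $n\in\IN$. By Lemma~\ref{l:ess}(2),
\begin{equation}\label{eq:d}
d\le\dim X\qquad\mbox{and}\qquad d\le\dim Y.
\end{equation}
Two distinct indices $u,v\in V$ are called {\em adjacent} if $U_u\cap U_v\ne\emptyset$.

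\begin{lemma}\label{l:Y}
Let $y\in Y$ and $n\in\IN$.
\begin{enumerate}
\item Any two distinct elements of $\supp(y)$ are adjacent.
\item For every finite $F\subset V_{\le n}$ we have $\pr_F(Y)=\pr_F(X)$, and this set is a finite union of $n$-cells of dimension at most $d$. In particular, it contains the cell $\la\pr_F(y)\ra_n$.
\item The point $\pi_n(y)$ has finite support, and $\la\pi_n(y)\ra_n\subset\pi_n(Y)$.
\item If $y(v)<1$ for all $v\in V_n$, then $\supp(y)\subset V_{\le n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If distinct $u,v$ are not adjacent, then the equality $z(u)z(v)=0$ holds for all $z\in X$, and hence for all $z\in Y$.

(2) By Proposition~\ref{p:real}(3), $\pr_F(X)$ is a union of $n$-cells of dimension at most $d$. There are only finitely many $n$-cells in $\II^F$. So $\pr_F(X)$ is closed, and therefore it equals $\pr_F(Y)$.

(3) The first assertion follows from (1) and (a). If $z\in\la\pi_n(y)\ra_n$, then by (2) we have $\pr_F(z)\in\pr_F(Y)$ for every finite $F\subset V_{\le n}$. Since $\pi_n(Y)$ is closed, $z\in\pi_n(Y)$.

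(4) Suppose that $y(u)>0$ for some $u\notin V_{\le n}$. By (c), the set $N$ of elements of $V_n$ adjacent to $u$ is finite. So the set $\{z\in Y:z(u)>0\mbox{ and }z(v)<1\mbox{ for all }v\in N\}$ is a neighborhood of $y$, and it contains a point $x\in X$. By Proposition~\ref{p:real}(2), $x(v)=1$ for some $v\in V_n$. By (1), this $v$ belongs to $N$, which contradicts the choice of $x$.
\end{proof}

Theorem~\ref{t:cube} follows from Lemma~\ref{l:Y}(2) and \eqref{eq:d}.

\section{The key lemma on boxes}\label{s:key}

We call a set $F\subset V$ {\em saturated} if the conditions $v\in F$, $u<v$ and $U_u\cap U_v\ne\emptyset$ imply $u\in F$. For $r\in V$ let $[r]$ be the smallest saturated set containing $r$. It consists of $r$ and of the elements of the sets $[u]$, where $u<r$ is adjacent to $r$. By (c) and transfinite induction, $[r]$ is finite and $\max[r]=r$. Unions of saturated sets are saturated. The following consequence of Lemma~\ref{l:Y}(1) will be used several times:
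\begin{equation}\label{eq:zero}
\mbox{if $y\in Y$, $\;y(r)>0$, $\;v<r$ and $v\notin[r]$, then $y(v)=0$.}
\end{equation}

Let $F\subset V$ be a finite saturated set and $Q=\prod_{v\in F}Q_v\subset\II^F$ be a box. We say that the pair $(F,Q)$ is
\begin{itemize}
\item of {\em type} I if $Q\subset\pr_F(Y)$ and there is $r\in V$ with $F=[r]$ and $0\notin Q_r$;
\item of {\em type} II if $Q\times\{0\}^{V\setminus F}\subset Y$.
\end{itemize}
Let $\N$ be the family of the sets
$$W(F,Q)=Y\cap\pr_F^{-1}(Q),$$
where $(F,Q)$ is a pair of type I or II. These sets are nonempty and closed.

\begin{lemma}\label{l:key}
The family $\N$ is binary.
\end{lemma}

\begin{proof}
Let the sets $W_i=W(F_i,Q_i)\in\N$, $1\le i\le k$, be pairwise intersecting. Write $Q_i=\prod_{v\in F_i}Q_{i,v}$ and put $Q_{i,v}=\II$ for $v\in V\setminus F_i$. Define a point $q\in\II^V$ by
$$q(v)=\max_{1\le i\le k}\min Q_{i,v}.$$
For each $v$ the intervals $Q_{1,v},\dots,Q_{k,v}$ pairwise intersect, so they all contain $q(v)$. Thus $\pr_{F_i}(q)\in Q_i$ for all $i$. It suffices to find a point of $Y$ that agrees with $q$ on $F_1\cup\dots\cup F_k$.

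The set $S=\supp(q)$ is finite, and any two distinct elements $u,v\in S$ are adjacent. Indeed, there are $i,j$ with $0\notin Q_{i,u}$ and $0\notin Q_{j,v}$, and we can apply Lemma~\ref{l:Y}(1) to a point of $W_i\cap W_j$.

If $S\subset F_i$ for some pair $(F_i,Q_i)$ of type II, then $q\in Q_i\times\{0\}^{V\setminus F_i}\subset Y$, and we are done. Assume that there is no such pair. Then $S\ne\emptyset$: otherwise no pair could be of type I, and $S\subset F_1$ would hold trivially. Let $r=\max S$. All other elements of $S$ are adjacent to $r$, so $S\subset[r]$. We claim that for every $i$,
\begin{equation}\label{eq:root}
r\in F_i\quad\Longrightarrow\quad (F_i,Q_i)\mbox{ is of type I and }F_i=[r].
\end{equation}
Indeed, if $r\in F_i$, then $S\subset[r]\subset F_i$, so the pair is not of type II. Hence it is of type I, that is, $F_i=[r']$ for some $r'$ with $0\notin Q_{i,r'}$. Now $r'\in S$ gives $r'\le r$, while $r\in[r']$ gives $r\le r'$.

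Since $q(r)>0$, there is $j$ with $r\in F_j$. By \eqref{eq:root}, $\pr_{[r]}(q)\in Q_j\subset\pr_{[r]}(Y)$. Choose $y\in Y$ that agrees with $q$ on $[r]$. It remains to check that $y(v)=q(v)$ when $v\in F_i\setminus[r]$ for some $i$. For such $v$ we have $q(v)=0$. Suppose that $y(v)>0$. As $y(r)=q(r)>0$, the indices $v$ and $r$ are adjacent, and $v>r$ by \eqref{eq:zero}. The set $F_i$ is saturated, so $r\in F_i$. Then $F_i=[r]$ by \eqref{eq:root}, which contradicts $v\in F_i\setminus[r]$.
\end{proof}

\begin{lemma}\label{l:fine}
For every finite set $E\subset V$ and every $\e>0$ the space $Y$ is covered by finitely many sets $W\in\N$ such that $|y(v)-z(v)|\le\e$ for all $y,z\in W$ and $v\in E$.
\end{lemma}

\begin{proof}
Choose $n$ with $E\subset V_{<n}$ and $4^{-n}\le\e$. Let $\mathcal I$ be the finite set of all $n$-intervals, with the discrete topology. Let $\C$ be the set of all families $(C_v)\in\mathcal I^{V_{\le n}}$ such that $\prod_{v\in V_{\le n}}C_v\subset\pi_n(Y)$. We identify such a family with its product, which is an $n$-cell because all points of $\pi_n(Y)$ have finite support.

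The set $\C$ is closed in the compact space $\mathcal I^{V_{\le n}}$. Indeed, if $\prod_vC_v$ contains a point $z$ outside the compact set $\pi_n(Y)$, then $\pr_F(z)\notin\pr_F(Y)$ for some finite $F\subset V_{\le n}$. In this case no family that agrees with $(C_v)$ on $F$ belongs to $\C$.

To each cell $C\in\C$ we assign a finite saturated set $F_C\subset V_{\le n}$ and the set $W_C=W(F_C,\pr_{F_C}(C))$. There are two cases.
\smallskip

1. $C_r=\{1\}$ for some $r\in V_n$. Fix such an $r$ and put $F_C=[r]$. The pair $(F_C,\pr_{F_C}(C))$ is of type I. On the set $W_C$, each coordinate $v\in E\cap[r]$ takes values in the $n$-interval $C_v$. Each coordinate $v\in E\setminus[r]$ vanishes on $W_C$ by \eqref{eq:zero}, since $v<r$.
\smallskip

2. $C_v\ne\{1\}$ for all $v\in V_n$. Put $F_C=\bigcup\{[v]:v\in E\cup\supp(C)\}$. Every point $z\in C^\circ$ satisfies $z(v)<1$ for all $v\in V_n$ and is of the form $\pi_n(y)$ with $y\in Y$. By Lemma~\ref{l:Y}(4), $y$ is the extension of $z$ by zeros. As $C^\circ$ is dense in $C$ and $Y$ is closed, the extension by zeros of every point of $C$ belongs to $Y$. Since $\supp(C)\subset F_C$, the pair $(F_C,\pr_{F_C}(C))$ is of type II. On the set $W_C$, each coordinate $v\in E$ takes values in $C_v$.
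\smallskip

In both cases $W_C$ belongs to $\N$ and satisfies the required inequality. The sets
$$\mathcal O_C=\{D\in\C:D_v=C_v\mbox{ for all }v\in F_C\},\qquad C\in\C,$$
form an open cover of the compact space $\C$. Choose a finite set $\C'\subset\C$ with $\C=\bigcup_{C\in\C'}\mathcal O_C$. For every $y\in Y$ the cell $\la\pi_n(y)\ra_n$ belongs to $\C$ by Lemma~\ref{l:Y}(3). So it belongs to $\mathcal O_C$ for some $C\in\C'$, and then $y\in W_C$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We show that the Hausdorff compactification $Y\subset\II^V$ of $X$ defined in Section~\ref{s:real} has all the required properties.

\begin{claim}
The space $Y$ is supercompact.
\end{claim}

\begin{proof}
Let $K$ be a compact subset of an open set $O\subset Y$. By the compactness of $K$, there are a finite set $E\subset V$ and $\e>0$ such that $O$ contains every point $y\in Y$ for which there is $z\in K$ with $|y(v)-z(v)|\le\e$ for all $v\in E$. Take the finite cover provided by Lemma~\ref{l:fine}. Its members that meet $K$ cover $K$ and lie in $O$. Thus $\N$ is a closed $k$-network for $Y$, and it is binary by Lemma~\ref{l:key}. In particular, $\N$ is a subbase for the closed sets of $Y$, and by compactness each linked subfamily of $\N$ has a common point.
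\end{proof}

\begin{claim}
The space $Y$ is uniform Eberlein and $w(Y)=w(X)$.
\end{claim}

\begin{proof}
By (a), there is a function $k:V\to\IN$ such that the family $(U_v)_{v\in k^{-1}(j)}$ is discrete for each $j\in\IN$. By Lemma~\ref{l:Y}(1), the support of any $y\in Y$ meets each set $k^{-1}(j)$ in at most one point. So the map $y\mapsto(2^{-k(v)}y(v))_{v\in V}$ sends $Y$ injectively into the unit ball of $\ell^2(V)$. On this ball the weak topology is the topology of pointwise convergence. Hence the map is continuous for the weak topology, and it is an embedding because $Y$ is compact.

A disjoint family of nonempty open subsets of $X$ has cardinality at most $w(X)$. If $X$ is infinite, we get $|V|\le w(X)$ and $w(X)\le w(Y)\le w(\II^V)\le w(X)$. If $X$ is finite, then $Y=X$.
\end{proof}

\begin{claim}
$\dim X=d=\dim Y$.
\end{claim}

\begin{proof}
By \eqref{eq:d}, we may assume that $d$ is finite, and we have to prove that $\dim Y\le d$ and $\dim X\le d$.

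Since $Y$ is compact, every open cover of $Y$ is refined by the preimage of a finite open cover of $\pr_F(Y)$ for some finite $F\subset V$. By Lemma~\ref{l:Y}(2), $\dim\pr_F(Y)\le d$. Hence $\dim Y\le d$.

Next, let $L_n$ be the set $\pi_n(X)$ with the supremum metric. It is a union of $n$-cells of dimension at most $d$. For an $n$-cell $C\subset L_n$ and $j\in\IN$, let $C^j$ be the compact set of those $z\in C$ for which $z(v)$ is at distance at least $1/j$ from the endpoints of $C_v$ whenever $C_v$ is nondegenerate. Points of sets $C^j$ and $D^j$ with $C\ne D$ are at distance at least $\min\{1/j,4^{-n}\}$, and $C^\circ=\bigcup_jC^j$. So $L_n$ has a $\sigma$-discrete closed cover by sets of dimension at most $d$, and $\dim L_n\le d$ by the sum theorems for metrizable spaces.

The maps $\pi_n\rest X:X\to L_n$ are continuous because they are tame. As the topology of $X$ is generated by the coordinate functions, these maps embed $X$ into the limit of the inverse sequence $L_1\leftarrow L_2\leftarrow\cdots$ of projections. By Nagami's theorem, the limit of an inverse sequence of metrizable spaces of dimension at most $d$ has dimension at most $d$, and the same is then true of its subspaces (see \cite[\S4.1]{End}). Hence $\dim X\le d$.
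\end{proof}

\section{Proof of Theorem~\ref{t:base}}\label{s:base}

We keep the embedding $X\subset\II^V$ and obtain the base by slightly enlarging boxes of type I. The enlargement uses the familiar one-third trick for dyadic grids.

Put $\delta_n=\frac13 4^{-n}$. Let $r\in V_n$, and let $C=\prod_{v\in[r]}[a_v,b_v]$ be an $n$-cell in $\II^{[r]}$ such that $C\subset\pr_{[r]}(X)$ and $a_r=b_r=1$. Define the nonempty open set
$$B(r,C)=\{x\in X:a_v-\delta_n<x(v)<b_v+\delta_n\mbox{ for all }v\in[r]\}.$$
We refer to the open intervals $(a_v-\delta_n,b_v+\delta_n)\subset\IR$, $v\in[r]$, as the {\em sides} of $B(r,C)$. Let $\B$ be the family of all sets $B(r,C)$.

\begin{claim}
The family $\B$ is a $\sigma$-discrete base for $X$.
\end{claim}

\begin{proof}
We have $B(r,C)\subset U_r$, and for each $r$ there are only finitely many cells $C$. So $\B$ is $\sigma$-discrete by (a).

Take $x\in X$, a finite set $E\subset V$ and $\e>0$. Choose $n$ with $E\subset V_{<n}$ and $2\cdot4^{-n}<\e$, and then $r\in V_n$ with $x(r)=1$. By Lemma~\ref{l:Y}(2), the cell $C=\la\pr_{[r]}(x)\ra_n$ lies in $\pr_{[r]}(X)$. So the set $B(r,C)$ is defined, and it contains $x$. If $z\in B(r,C)$, then $|z(v)-x(v)|<\e$ for $v\in E\cap[r]$, and $z(v)=x(v)=0$ for $v\in E\setminus[r]$ by \eqref{eq:zero}. Thus $\B$ contains a neighborhood base at $x$.
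\end{proof}

\begin{claim}
The family $\B$ is binary.
\end{claim}

\begin{proof}
Let the sets $B_i=B(r_i,C_i)$, $1\le i\le k$, be pairwise intersecting, where $r_i\in V_{n_i}$. Assume that $r=r_1$ is the largest of the indices $r_i$, and put $n=n_1$. Each $r_i$ is equal or adjacent to $r$, so $[r_i]\subset[r]$ and $n_i\le n$.

Fix $v\in[r]$, and let $[a,b]$ be the $v$-th factor of $C_1$. For those $i$ with $v\in[r_i]$, let $J_i$ be the $v$-th side of $B_i$. These intervals pairwise intersect. An endpoint of $J_i$ has the form
$$(3j\pm1)\delta_{n_i}=(3j\pm1)4^{n-n_i}\delta_n$$
with an integer $j$, so it is an integer multiple of $\delta_n$ with a coefficient not divisible by $3$. Since $a$ and $b$ are integer multiples of $3\delta_n$, this endpoint is at distance at least $\delta_n$ from both $a$ and $b$. The interval $J_i=(s,t)$ meets $J_1=(a-\delta_n,b+\delta_n)$, so $s<b+\delta_n$ and $t>a-\delta_n$. It follows that $s<b$ and $t>a$, that is, $J_i$ meets $[a,b]$. By Helly's theorem on the line, some point $q(v)\in[a,b]$ belongs to all the intervals $J_i$.

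The resulting point $q$ belongs to $C_1\subset\pr_{[r]}(X)$. Any $x\in X$ with $\pr_{[r]}(x)=q$ lies in $B_1\cap\dots\cap B_k$.
\end{proof}

\begin{claim}\label{cl:gen}
Let $B_1,\dots,B_k\in\B$, and let $O$ be a neighborhood of a point $x\in X$. There are points $z^-,z^+\in O$ such that for every $i\le k$,
$$x\in\overline{B_i}\ \Longrightarrow\ z^-\in B_i\qquad\mbox{and}\qquad x\notin B_i\ \Longrightarrow\ z^+\notin\overline{B_i}.$$
\end{claim}

\begin{proof}
Let $\ID$ be the set of dyadic rationals. Since $3$ divides $4^n-1$, we have $\delta_n-\frac13\in\ID$. So the right endpoints of all sides belong to $\ID+\frac13$, and the left endpoints belong to $\ID-\frac13$. The sets $\ID$, $\ID+\frac13$ and $\ID-\frac13$ are pairwise disjoint.

Write $B_i=B(r_i,C_i)$. Choose a finite set $F\supset\bigcup_i[r_i]$ and $\e>0$ such that $O$ contains every $z\in X$ with $|z(v)-x(v)|<\e$ for all $v\in F$. Let $F\subset V_{\le m}$. For $t\in\IR$ define $x_t\in\IR^F$ by
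$$x_t(v)=\begin{cases}x(v)+t&\mbox{if $x(v)\in\ID+\frac13$},\\ x(v)-t&\mbox{if $x(v)\in\ID-\frac13$},\\ x(v)&\mbox{otherwise}.\end{cases}$$
Only non-dyadic coordinates are moved. Hence for small $|t|$ the point $x_t$ stays in the cell $\la\pr_F(x)\ra_m$, which is contained in $\pr_F(X)$ by Lemma~\ref{l:Y}(2). So for small $t>0$ there are $z^\pm\in O$ with $\pr_F(z^\pm)=x_{\pm t}$.

If $x\in\overline{B_i}$, then for each $v\in[r_i]$ the number $x(v)$ lies in the closure of the $v$-th side of $B_i$, and for small $t$ the number $x_{-t}(v)$ lies in this side. If $x\notin B_i$, then for some $v\in[r_i]$ the number $x(v)$ is outside the $v$-th side of $B_i$, and for small $t$ the number $x_t(v)$ is outside the closure of this side. Thus $z^-$ and $z^+$ are as required when $t$ is small enough.
\end{proof}

The points $z^-$ of Claim~\ref{cl:gen} show that every point of $\overline{B_1}\cap\dots\cap\overline{B_k}$ lies in the closure of $B_1\cap\dots\cap B_k$. This proves condition (1) of Theorem~\ref{t:base}. To prove (2), let $G$ be a finite union of intersections of some of the sets $B_1,\dots,B_k\in\B$, and let $x\in X\setminus G$. Each of these intersections involves a set $B_i$ with $x\notin B_i$, so the points $z^+$ of Claim~\ref{cl:gen} are outside $\overline G$. Hence $x$ is not an interior point of $\overline G$, and the open set $G$ is regular open.

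\section{Proof of Proposition~\ref{p:ex}}\label{s:ex}

(1) Let $Z=\w\cup\{\infty\}$, where the points of $\w$ are isolated and the neighborhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\subset\w$ of asymptotic density $1$. Every infinite subset of $\w$ has an infinite subset of density $0$, and the latter is closed and discrete in $Z$. So all compact subsets of $Z$ are finite, and the singletons form a countable binary closed $k$-network.

Suppose that $cZ$ is a supercompact Hausdorff compactification of $Z$. Yang \cite{Yang} proved that in a supercompact Hausdorff space every cluster point of a countable set is the limit of a nontrivial sequence. So $\infty$ is the limit of a sequence of distinct points $z_k\in cZ$. As $Z$ has no infinite compact subsets, we may assume that $z_k\notin Z$ for all $k$. Choose neighborhoods $O_k\subset cZ$ of $\infty$ with $z_k\notin\overline{O_k}$. The sets $O_k\cap\w$ have density $1$, so a standard diagonal argument gives a set $A\subset\w$ of density $1$ such that $A\setminus O_k$ is finite for each $k$. The closure of $A$ in $cZ$ contains no $z_k$. But this closure is a neighborhood of $\infty$, because $A\cup\{\infty\}$ is open in the dense subspace $Z$ and $\infty\in\overline A$. This is a contradiction.
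\smallskip

(2) Let $\Psi=\w\cup\A$ be the Mr\'owka--Isbell space of an uncountable almost disjoint family $\A$ of infinite subsets of $\w$. It is a separable locally compact Moore space. Any Hausdorff compactification $c\Psi$ is also a compactification of the discrete space $\w$. Since $\Psi$ is open in $c\Psi$, the uncountably many points of $\A$ are isolated in $c\Psi\setminus\w$. Bell \cite{Bell84} proved that every supercompact Hausdorff compactification of $\w$ has a separable remainder. Hence $c\Psi$ is not supercompact.

\end{document}
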